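# A short proof of the spreading theorem for the field–road model in an asymptotically conical field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducasse proved that, in the Fisher–KPP field–road model, the spreading speed along the boundary of an asymptotically conical field equals the speed along a straight road. We give a self-contained proof using three explicit barriers and the maximum principle. The main new step is a real, compactly supported travelling subsolution, read off from a line separating two convex sets in the plane. It works for all diffusivities and all subcritical speeds.

## 1. The theorem and earlier proofs

Let $a\in\mathbb R$ and let $\rho\in C^2(\mathbb R)$ satisfy
$$\rho'(x)\to\pm a,\qquad \rho''(x)\to0\qquad\text{as }x\to\pm\infty. \tag{1}$$
The field is $\Omega=\{z=(x,y):y>\rho(x)\}$. The road is $\Gamma=\partial\Omega$, with arclength $s$ and outer normal $n$. For $d,D,\mu,\nu>0$, consider
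$$
\begin{cases}
u_t-Du_{ss}=\nu v-\mu u&\text{on }\Gamma,\\
v_t-d\Delta v=f(v)&\text{in }\Omega,\\
d\,\partial_nv=\mu u-\nu v&\text{on }\Gamma.
\end{cases}\tag{2}
$$
Here $f$ is locally Lipschitz, $f(0)=0$, $r:=f'(0)>0$, and
$$0<f(w)\le rw\quad(0<w<1),\qquad f(w)\le0\quad(w\ge1).$$
As in [D], the solutions considered are bounded, nonnegative and classical. Thus they are continuous up to $t=0$, and $C^{1,2}$ up to the boundary for $t>0$.

The speed $c_{BRR}$ of Berestycki, Roquejoffre and Rossi [BRR, §5] is defined as follows. If $D\le2d$, it is $2\sqrt{dr}$. If $D>2d$, it is the least $c\ge0$ for which
$$c\alpha-D\alpha^2=\nu\gamma-\mu,\qquad c\alpha-d\alpha^2=r+d\beta^2,\qquad d\beta\gamma=\mu-\nu\gamma \tag{3}$$
has a real solution with $\alpha,\gamma>0$.

**Theorem.** *Assume (1). Let $(u,v)$ solve (2) with a nonzero, nonnegative, compactly supported initial datum. Then, as $t\to\infty$:*

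*(a) For every $c>c_{BRR}$,*
$$\sup_{z\in\overline\Omega,\ |z|\ge ct}v(t,z)\to0,\qquad \sup_{z\in\Gamma,\ |z|\ge ct}u(t,z)\to0.$$

*(b) For every $0<c<c_{BRR}$ and $h>0$,*
$$\inf_{\substack{z\in\overline\Omega,\ |z|\le ct\\ \operatorname{dist}(z,\Gamma)<h}}v(t,z)\to1,\qquad \inf_{z\in\Gamma,\ |z|\le ct}u(t,z)\to\frac\nu\mu.$$

This contains Theorem 1 of Ducasse [D], which also assumes $\rho(x)-a|x|\to0$. The limit of $u$ is misprinted as $1$ in the arXiv statement of that theorem; its proof gives $\nu/\mu$.

**Earlier proofs.** For a straight road the result is due to [BRR]. For $D>2d$, their lower bound truncates the field to a strip, finds complex exponents by Rouché's theorem, and selects compatible positivity components of the resulting oscillating solutions.

The proof in [D] is the only one I know for asymptotically conical fields. It imports that construction, straightens the road and adds a corrector. It also needs a generalized comparison principle, a Liouville theorem, limits of translated solutions, and a separate argument for $D\le2d$.

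Henderson and Lam [HL] give another approach for exact cones of opening at most $\pi$ and logistic $f$. They obtain the whole asymptotic shape, using a thin-front limit and the theory of flux-limited viscosity solutions. Principal-eigenvalue methods for periodic and cylindrical variants appear in [GMZ, BGT].

**What is new.** The contribution is the proof.

- The travelling subsolution is the closed formula (11). Its verification uses only two polynomial inequalities, which have enough slack to absorb the curvature of the road.
- A second explicit subsolution gives convergence to equilibrium directly, with no Liouville theorem or regularity estimates.
- The barriers are the same for all $D$ and all opening angles. The road need not have asymptotes.

The only PDE results used are the scalar parabolic strong maximum principle and Hopf lemma [PW, Ch. 3], and they serve only to show $u,v>0$. The straight-road theorem is not assumed; it is the case $\rho=0$.

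Several ingredients have precedents. The two convex sets below are bounded by the curves drawn in [BRR, §5], and correspond to the Hamiltonians in [HL]. Slowly varying exponents come from geometric optics [ES]. The upper barrier simplifies the almost radial one in [D], and the penalization in §3 is as in [BRR, D]. The squared paraboloid in §5 is a classical test function, used for example in [BNV].

## 2. Preliminaries

From now on we write $u$ for $\mu u/\nu$, so that the equilibrium is $(1,1)$. The two equations on $\Gamma$ become
$$\mathcal R(u,v):=u_t-Du_{ss}+\mu(u-v)=0,\qquad \mathcal B(u,v):=d\,\partial_nv+\nu(v-u)=0.$$
We also put $\mathcal Lv=v_t-d\Delta v$.

### 2.1. First contact

We have $u,v>0$ for $t>0$. Indeed, $f(v)/v$ is bounded and $d\,\partial_nv+\nu v\ge0$. If $v$ vanished somewhere at a time $t_0>0$, the strong maximum principle and Hopf's lemma would give $v\equiv0$ up to time $t_0$. Then $\mathcal B=0$ would give $u\equiv0$ as well, contradicting the choice of datum. So $v>0$. At a zero of $u$ we would then have $\mathcal R\le-\mu v<0$, so $u>0$.

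**Lemma 1.** *Let $p$ and $q$ be continuous on $[t_0,t_1]\times\Gamma$ and $[t_0,t_1]\times\overline\Omega$ respectively. Suppose each is positive at $t=t_0$ and outside a compact set, and is $C^{1,2}$ near its zeros. Suppose also that*

- *$\mathcal R(p,q)>0$ at the zeros of $p$;*
- *$\mathcal Lq>0$ at the zeros of $q$ in $\Omega$;*
- *$\mathcal B(p,q)>0$ at the zeros of $q$ on $\Gamma$.*

*Then $p,q>0$ everywhere.*

*Proof.* Otherwise there is a first time at which $p$ or $q$ has a zero, and $p,q\ge0$ up to that time. At such a zero of $p$ we have $p_t\le0\le p_{ss}$, so $\mathcal R\le0$. At an interior zero of $q$ we have $\mathcal Lq\le0$. At a boundary zero of $q$ we have $\partial_nq\le0$, so $\mathcal B\le0$. Each case is excluded. ∎

Call a continuous pair $(\underline u,\underline v)$ a *lower barrier* on $[t_0,t_1]$ if it is nonpositive outside a compact set, each component is $C^{1,2}$ where it is positive, and
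$$
\begin{aligned}
&\mathcal R(\underline u,\underline v)<0&&\text{where }\underline u>0,\\
&\mathcal L\underline v<f(\underline v)\ \text{ in }\Omega,\quad \mathcal B(\underline u,\underline v)<0\ \text{ on }\Gamma&&\text{where }\underline v>0.
\end{aligned}
$$
Since $u,v>0$, Lemma 1 applies to $(u-\underline u,v-\underline v)$. Hence *a lower barrier that is strictly below $(u,v)$ at a time $t_0>0$ stays below it.*

### 2.2. Coordinates

Set
$$X=\sqrt{1+|z|^2},\qquad Y=\frac{y-\rho(x)}{\sqrt{1+a^2}}.$$
Both functions have bounded first and second derivatives on $\mathbb R^2$, and $|\nabla X|\le1$. On $\Gamma$ we have $Y=0$ and
$$-\partial_nY=|\nabla Y|\ge(1+a^2)^{-1/2}. \tag{4}$$

As $|z|\to\infty$, we have $|\nabla X|\to1$ and $\nabla^2X\to0$. If in addition $Y$ stays bounded, then $|x|\to\infty$, and (1) gives
$$|\nabla Y|\to1,\qquad \Delta Y\to0,\qquad \nabla X\cdot\nabla Y=\frac{y-x\rho'(x)}{X\sqrt{1+a^2}}\to0.$$
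The last limit holds because $\rho(x)/x-\rho'(x)\to0$. The curvature of $\Gamma$ is bounded and tends to zero. So along $\Gamma$ we have $\partial_nX\to0$, $X_s^2\to1$ and $X_{ss}\to0$.

For $w=W(X,Y)$, the chain rule therefore gives
$$|\Delta w-W_{XX}-W_{YY}|,\quad |\partial_nw+W_Y|,\quad |w_{ss}-W_{XX}|\ \le\ \zeta(z)\big(|\nabla W|+|\nabla^2W|\big), \tag{5}$$
the last two on $\Gamma$. Here $\zeta$ is bounded, does not depend on $W$, and tends to $0$ at infinity in every strip $\{0\le Y\le L\}$. If $W$ depends only on $X$, no restriction to a strip is needed.

### 2.3. Two convex sets

For $c\ge0$ put
$$k(\beta)=1+\frac{d\beta}{\nu},\qquad H(\alpha)=D\alpha^2-c\alpha-\mu,$$
$$F(\alpha,\beta)=d(\alpha^2+\beta^2)-c\alpha+r,\qquad G(\alpha,\beta)=H(\alpha)+\frac{\mu}{k(\beta)},$$
where $G$ is defined for $k(\beta)>0$. To see their meaning, take a straight road, $v=e^{-\alpha(x-ct)-\beta y}$ and $u=k(\beta)v$. Then $\mathcal B=0$, $\mathcal Lv-rv=-Fv$ and $\mathcal R=-Gu$.

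Both $F$ and $G$ are convex. The set $\mathcal F_c=\{F\le0\}$ is a closed disc, possibly empty, contained in $\{\alpha>0\}$. The set $\mathcal G_c=\{k>0,\ G\le0\}$ is closed and convex, contains the origin, and is stable under increasing $\beta$. Both contain $(1,0)$ when $c$ is large. By compactness there is a least $c=c_*$ at which they meet.

**Lemma 2.**

*(i) $c_*=c_{BRR}$.*

*(ii) If $c>c_*$, there are $\alpha,\beta>0$ with $F(\alpha,\beta)<0$ and $G(\alpha,\beta)<0$.*

*(iii) If $0<c<c_*$, there are an affine function $\ell(\alpha)=b+m\alpha$ and constants $\eta,\delta>0$ such that, with*
$$\kappa(\alpha)=k(\ell(\alpha))+\eta(1+\alpha^2),$$
*we have*
$$F(\alpha,\beta)\ge\delta(1+\alpha^2+\beta^2)\quad\text{whenever }\beta\ge\ell(\alpha), \tag{6}$$
$$\kappa(\alpha)H(\alpha)+\mu\ge\delta(1+\alpha^2)^2\quad\text{whenever }\kappa(\alpha)\ge0. \tag{7}$$

*Proof.* (i) The disc is empty for $c<2\sqrt{dr}$. For $c=2\sqrt{dr}$ it is the point $(c/2d,0)$, which lies in $\mathcal G_c$ exactly when $D\le2d$. This settles the case $D\le 2d$.

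If $D>2d$, then $c_*>2\sqrt{dr}$, so at $c=c_*$ each of $F$ and $G$ takes negative values. Suppose one of them were negative at a point of $\mathcal F_c\cap\mathcal G_c$. By convexity both would be negative at a nearby point. This would persist for slightly smaller $c$, contradicting minimality. So $c_*$ is the least $c$ for which $F=G=0$ is solvable. This system is (3), with $\gamma=\mu/(\nu+d\beta)$.

(ii) Take a point of $\mathcal F_{c_*}\cap\mathcal G_{c_*}$. Since $\alpha>0$, increasing $c$ makes $F$ and $G$ negative there. Replacing $\beta$ by $|\beta|$ increases neither. A small perturbation then gives $\beta>0$.

(iii) There is a line $\beta=\ell(\alpha)$ with $\mathcal F_c$ strictly below it and $\mathcal G_c$ strictly above it. If $\mathcal F_c$ is empty, take $\ell\equiv-\nu/d$. Otherwise, strict separation gives
$$\max_{\mathcal F_c}(\lambda_1\alpha+\lambda_2\beta)<\inf_{\mathcal G_c}(\lambda_1\alpha+\lambda_2\beta)$$
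for some $\lambda_1,\lambda_2$. Stability of $\mathcal G_c$ under increasing $\beta$ forces $\lambda_2\ge0$. As $\beta$ is bounded above on $\mathcal F_c$ and below on $\mathcal G_c$, we may increase $\lambda_2$ slightly. So we can assume $\lambda_2>0$ and take a level line.

Thus $F>0$ on the closed half-plane $\beta\ge\ell(\alpha)$. Since $F/(1+\alpha^2+\beta^2)\to d$ at infinity, (6) follows.

On the compact interval $I=\{H\le0\}$ we have $k(\ell(\alpha))H(\alpha)+\mu>0$. This is clear if $k(\ell(\alpha))\le0$, and otherwise it says that $G(\alpha,\ell(\alpha))>0$. Fix $\eta>0$ so small that $\kappa H+\mu>0$ on $I$. Then $\kappa H+\mu>0$ on the whole closed set $\{\kappa\ge0\}$. This polynomial has leading term $\eta D\alpha^4$, so (7) follows. ∎

## 3. The upper bound

Let $c>c_*$. Take $\alpha,\beta$ from Lemma 2(ii), write $k=k(\beta)$, and fix $\eta>0$ with $\mu\eta<-kG(\alpha,\beta)$. Put
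$$E=e^{-\alpha(X-ct)},\qquad \bar u=kE,\qquad \bar v=(e^{-\beta Y}+\eta)E.$$
By (5), as $|z|\to\infty$ and uniformly in $t$,
$$
\begin{aligned}
\mathcal R(\bar u,\bar v)/E&=-kG(\alpha,\beta)-\mu\eta+o(1),\\
\mathcal B(\bar u,\bar v)/E&=\nu\eta+o(1),\\
(\mathcal L\bar v-r\bar v)/E&=-F(\alpha,\beta)e^{-\beta Y}-\eta F(\alpha,0)+o(1).
\end{aligned}\tag{8}
$$
The last line holds in the whole field, because $\zeta e^{-\beta Y}\to0$ at infinity in $\overline\Omega$. Since $F(\alpha,0)\le F(\alpha,\beta)<0$, all three expressions are positive outside some ball. Enlarge this ball to contain the support of the datum. Then choose $A$ so that $A(\bar u,\bar v)\ge(u,v)$ on the closed ball for all $t\ge0$.

To control infinity, let $Z=X+\sqrt{1+a^2}\,e^{-Y}\ge1$. Then $\partial_nZ\ge0$ by (4), and $\Delta Z$ and $Z_{ss}$ are bounded. So for $K$ large, $\mathcal R$, $\mathcal B$ and $\mathcal L-r$ are nonnegative on $e^{Kt}(Z,Z)$. For $\varepsilon>0$, the pair
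$$(p,q)=A(\bar u,\bar v)+\varepsilon e^{Kt}(Z,Z)-(u,v)$$
is positive at $t=0$, on the ball, and for large $|z|$. Outside the ball it satisfies $\mathcal R>0$, $\mathcal B>0$ and $\mathcal Lq>rq$, the last because $f(v)\le rv$. By Lemma 1 it is positive everywhere. Letting $\varepsilon\to0$ gives
$$u,v\le Ce^{-\alpha(|z|-ct)}. \tag{9}$$
Since $c>c_*$ was arbitrary, part (a) follows.

## 4. A travelling bump

**Proposition 3.** *For every $0<c<c_*$ and $L>0$ there are $\Lambda,\varepsilon>0$ such that*
$$u,v\ge\varepsilon\qquad\text{wherever}\quad t\ge1,\quad |X-\Lambda-ct|\le L,\quad 0\le Y\le L. \tag{10}$$

We construct a bump whose local decay exponents $(\alpha,\beta)$ vary slowly. On the road they lie on the separating line, and so avoid $\mathcal G_c$. In the field they lie above the line, and so avoid $\mathcal F_c$.

*Proof.* Take $\ell,m,\eta,\delta,\kappa$ from Lemma 2(iii). As $\kappa$ is a quadratic with positive leading coefficient, we can fix $\alpha_0$ with $\kappa(\alpha_0)>0$. For an integer $N\ge3$, define on the parallelogram $|\xi+mY|<\pi N/2$, $0\le Y<\pi N/2$,
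$$V(\xi,Y)=e^{-\alpha_0\xi-\ell(\alpha_0)Y}\cos^N\!\Big(\frac{\xi+mY}{N}\Big)\cos^N\!\Big(\frac YN\Big),\qquad U(\xi)=\kappa\big(\alpha(\xi,0)\big)\,V(\xi,0), \tag{11}$$
where
$$\alpha:=-\frac{V_\xi}{V}=\alpha_0+\tan\frac{\xi+mY}{N},\qquad \beta:=-\frac{V_Y}{V}=\ell(\alpha)+\tan\frac YN.$$
Thus $\beta\ge\ell(\alpha)$, with equality at $Y=0$. Extend $U$ and $V$ by zero. They are continuous because $N\ge3$.

Put $\omega=1+\alpha^2+\beta^2$. In what follows, implied constants do not depend on $N$. From $\tan'=1+\tan^2$ we get $\nabla\alpha,\nabla\beta=O(\omega/N)$. Hence
$$V_{\xi\xi}+V_{YY}=\big(\alpha^2+\beta^2+O(\omega/N)\big)V,\qquad |\nabla V|+|\nabla^2V|=O(\omega V).$$
At $Y=0$, every polynomial $P$ satisfies
$$\partial_\xi\big(P(\alpha)V\big)=\Big(-\alpha P(\alpha)+\frac{1+(\alpha-\alpha_0)^2}{N}P'(\alpha)\Big)V.$$
This operation raises the degree by at most one. Applying it twice, starting from the quadratic $\kappa$, gives
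$$U'=\big(-\alpha\kappa+O(\omega^2/N)\big)V,\qquad U''=\big(\alpha^2\kappa+O(\omega^2/N)\big)V.$$
In particular $|U'|+|U''|=O(\omega^2V)$.

Now set
$$\underline u=U(X-\Lambda-ct),\qquad \underline v=V(X-\Lambda-ct,\,Y).$$
For $t\ge0$, their supports lie in $\{Y\le\pi N/2,\ X\ge\Lambda-(1+|m|)\pi N/2\}$. Choose $\Lambda=\Lambda(N)$ so large that $\zeta\le1/N$ there. By (5), wherever $\underline v>0$,
$$
\begin{aligned}
(\mathcal L\underline v-r\underline v)/\underline v&=-F(\alpha,\beta)+O(\omega/N),\\
\mathcal B(\underline u,\underline v)/\underline v&=-\nu\eta(1+\alpha^2)+O(\omega/N),\\
\mathcal R(\underline u,\underline v)/\underline v&=-(\kappa H+\mu)+O(\omega^2/N).
\end{aligned}
$$
On $\Gamma$ we have $\omega=O(1+\alpha^2)$. Also, $\underline u>0$ implies $\underline v>0$ and $\kappa>0$. So for large $N$, (6) and (7) give
$$\mathcal L\underline v<(r-\delta/2)\,\underline v\ \text{ and }\ \mathcal B<0\quad\text{where }\underline v>0,\qquad \mathcal R<0\quad\text{where }\underline u>0.$$

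Since $\alpha\to\alpha_0$ locally uniformly as $N\to\infty$, we may fix $N$ so that also $U,V>0$ for $|\xi|\le L$ and $0\le Y\le L$. We have $f(w)\ge(r-\delta/2)w$ for small $w\ge0$. Hence a small positive multiple of $(\underline u,\underline v)$ is a lower barrier on every interval $[1,T]$, and lies strictly below $(u,v)$ at $t=1$. It stays below, which proves (10). ∎

## 5. Growth to equilibrium

Fix $0<c<c_*$ and $h>0$. Let $t_j\to\infty$, and let $z_j=(x_j,y_j)\in\overline\Omega$ satisfy $|z_j|\le ct_j$ and $\operatorname{dist}(z_j,\Gamma)<h$. We claim that
$$\liminf_j v(t_j,z_j)\ge1,\qquad\text{and}\qquad \liminf_j u(t_j,z_j)\ge1\ \text{ if all }z_j\in\Gamma. \tag{12}$$
Passing to subsequences, we may assume that $(z_j)$ is bounded or that $|z_j|\to\infty$. In both cases $Y(z_j)$ is bounded, because $Y$ is Lipschitz.

**Step 1: an early lower bound.** *For each $R$ there are $\varepsilon>0$ and times $\tau_j\ge1$ with $t_j-\tau_j\to\infty$ such that, for large $j$, we have $u,v\ge\varepsilon$ on $B_R(z_j)$ at time $\tau_j$.*

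If $(z_j)$ is bounded, take $\tau_j=1$. Otherwise choose $L$ so that $|X-X(z_j)|\le L$ and $Y\le L$ on every $B_R(z_j)$. Apply Proposition 3 with a speed $c'\in(c,c_*)$, and take $\tau_j=(X(z_j)-\Lambda)/c'\le(1+ct_j)/c'$.

**Step 2: the road is almost radial.** *For each $\sigma\in(0,1)$ there is $R\ge\sigma^{-3}$ such that, for large $j$,*
$$|(z-z_j)\cdot n(z)|\le\sigma^3R\qquad\text{on }\Gamma\cap B_R(z_j). \tag{13}$$

If $(z_j)$ is bounded, this follows from $z\cdot n=X\,\partial_nX=o(|z|)$. Otherwise, use
$$\sqrt{1+\rho'(x)^2}\;(z-z_j)\cdot n=\big[\rho(x_j)-\rho(x)-\rho'(x)(x_j-x)\big]+\big[y_j-\rho(x_j)\big].$$
The second bracket is bounded independently of $R$. For fixed $R$, the first tends to $0$ uniformly as $j\to\infty$, since $\rho''\to0$. So every large $R$ works.

**Step 3: a growing bump.** Fix $\theta\in(0,1)$, and choose $r_\theta>0$ with $f(w)\ge r_\theta w$ on $[0,\theta]$. Let $\sigma>0$ be small and take $R$ from Step 2. Put
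$$\phi=\Big(1-\frac{|z-z_j|^2}{R^2}\Big)_+,\qquad \psi=\phi^2,\qquad S=\psi+R^{-2}.$$
We compute inside $B_R(z_j)$, with implied constants independent of $\sigma$, $R$ and $j$. We have
$$|\nabla\phi|^2=4(1-\phi)R^{-2},\qquad \Delta\phi=-4R^{-2}.$$
On $\Gamma$, (13) and the boundedness of the curvature give
$$|\partial_n\phi|\le2\sigma^3/R,\qquad \phi_s^2=|\nabla\phi|^2-(\partial_n\phi)^2,\qquad \phi_{ss}=-2R^{-2}+O(\sigma^3/R).$$
Using $2\phi/R\le S$ and $1/R\le\sigma^3$, we obtain
$$\nabla\psi=O(S),\qquad \partial_n\psi=O(\sigma^3S),\qquad \Delta\psi=8R^{-2}+O(\sigma^3S),\qquad \psi_{ss}=8R^{-2}+O(\sigma^3S).$$

For $\tau_j\le t\le t_j$, with $\tau_j$ from Step 1, let $g(t)=\theta e^{\sigma^3(t-t_j)}$ and
$$\underline u=g\,(1-\sigma-\sigma^2)\psi,\qquad \underline v=g\,\big[(1-\sigma e^{-Y})\psi-\sigma R^{-2}\big].$$
Both functions are at most $g\le\theta$, and both are nonpositive outside the ball. On $\Gamma$ we have $\underline v-\underline u=g(\sigma^2\psi-\sigma R^{-2})$. Hence, inside the ball,
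$$
\begin{aligned}
(\mathcal L\underline v-r_\theta\underline v)/g&=-r_\theta\psi-8dR^{-2}+O(\sigma S),\\
\mathcal B(\underline u,\underline v)/g&=-\sigma\big(d|\nabla Y|\psi+\nu R^{-2}\big)+O(\sigma^2S),\\
\mathcal R(\underline u,\underline v)/g&=-\mu\sigma^2\psi-\big(8D+O(\sigma)\big)R^{-2}+O(\sigma^3S).
\end{aligned}
$$
By (4) and the definition of $S$, all three are negative when $\sigma$ is small. So $(\underline u,\underline v)$ is a lower barrier.

Since $g(\tau_j)\to0$, Step 1 shows that this barrier is strictly below $(u,v)$ at time $\tau_j$ for large $j$. It is therefore below at time $t_j$. Thus $v(t_j,z_j)\ge\theta(1-2\sigma)$, and likewise for $u$ if $z_j\in\Gamma$. Letting $j\to\infty$, then $\sigma\to0$, then $\theta\to1$ proves (12). Both infima in (b) therefore have lower limit at least $1$, in the present normalization.

**Step 4: the reverse inequality.** Since the datum may exceed $1$, we still have to bound the infima from above. Let
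$$J(t)=\int_\Omega(v-1)_+^2+\frac\nu\mu\int_\Gamma(u-1)_+^2.$$
By (9), the integrands have compact support, locally uniformly in time. Integrating by parts and dropping the nonpositive gradient terms gives
$$\tfrac12J'(t)\le\int_\Omega f(v)(v-1)_+-\nu\int_\Gamma(u-v)\big[(u-1)_+-(v-1)_+\big]\le0.$$
So $J$ is bounded. The two sets over which the infima in (b) are taken have area and length, respectively, tending to infinity. Hence neither infimum has upper limit greater than $1$.

Both infima thus tend to $1$. Undoing the normalization of $u$ gives (b) and completes the proof of the Theorem. ∎
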